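# Kummer varieties over function fields and their Brauer–Manin sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd prime $p$ we give a Kummer variety whose rational points, over any global field of characteristic $p$, are Zariski dense but are not dense in the Brauer–Manin set.

Skorobogatov conjectured that the rational points of a K3 surface over a number field are dense in its Brauer–Manin set [Sko09]. The same question for Kummer varieties of any dimension is raised in [BN21, Question 7.10]. Both problems make sense over global function fields. There Valloni recently found a counterexample, a supersingular K3 surface in characteristic 2 [Val26]; see (11). We show that for Kummer varieties the answer is negative in every odd characteristic.

**Definition 1** (Kummer varieties). Let $A$ be an Abelian variety of dimension $\geq 2$ over a field of characteristic $\neq 2$, and let $\tilde A\to A$ be the blow-up of $A[2]$. The involution $-1$ lifts to $\tilde A$, with fixed locus the exceptional divisor. The quotient $\operatorname{Kum}(A):=\tilde A/\pm1$ is smooth and projective. It is the *Kummer variety* of $A$.

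The image of a point $P\in A\setminus A[2]$ is denoted by $\bar P$. Every $K$-point of $(A\setminus A[2])/\pm1$ is $\bar P$ for some $P\in A(L)$, where either $L=K$, or $L/K$ is separable quadratic and the conjugate of $P$ is $-P$.

**Definition 2** (Brauer–Manin sets). Let $X$ be a smooth, projective variety over a global field $K$, and set $X(\mathbb A_K):=\prod_uX(K_u)$. The *Brauer–Manin set* $X(\mathbb A_K)^{\rm Br}$ consists of those $(x_u)$ for which
$$\textstyle\sum_u\operatorname{inv}_u\beta(x_u)=0\quad\text{for every }\beta\in\operatorname{Br}(X).$$
It is closed and contains $X(K)$. If $X(K)$ is dense in it, then the Brauer–Manin obstruction is called the *only obstruction to weak approximation*.

If $X$ is defined over a subfield of $K$, we apply this to $X_K$. We always use the full Brauer group, including its $p$-primary part.

We start with an explicit form of the result. The general version is Theorem 7.

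**Theorem 3** (Failure of the Brauer–Manin principle). *Let $p$ be an odd prime, $J$ the Jacobian of the curve*
$$y^2=x^{p^2+p+1}-1$$
*over $\mathbb F_p$, and $X:=\operatorname{Kum}(J^{p^2-p})$. Then, for every global field $K$ of characteristic $p$,*

1. *$X(K)$ is Zariski dense in $X_K$, but*
2. *$X(K)$ is not dense in $X(\mathbb A_K)^{\rm Br}$.*

**4** (Plan of the proof). The obstruction comes from a dimension count.

(4.1) *Two dual vector spaces.* Let $\alpha:=\alpha_{p^2}\subset\mathbb G_a$, with Cartier dual $\alpha^D$. For a local field $E$ of characteristic $p$, the groups $H^1(E,\alpha)$ and $H^1(E,\alpha^D)$ are dual $E$-vector spaces of dimension $p^2-1$. To a point $P\in A(E)$ we attach vectors
$$\xi_1(P),\dots,\xi_p(P)\in H^1(E,\alpha)\quad\text{and}\quad\eta_1(P),\dots,\eta_{p^2-p}(P)\in H^1(E,\alpha^D).$$

(4.2) *Rational points.* If $\bar P$ is a $K$-point, then global reciprocity makes the span of the $\xi_a(P)$ orthogonal to the $\eta_b(P)$. (If $K$ has positive genus, this needs finitely many extra open conditions.) There are $p^2$ vectors in all, so one of the two families is linearly dependent. Moreover, the rank of the $\xi_a(P)$ is the same at all places.

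(4.3) *Adelic points.* We construct a local point with independent $\xi_a$, and another with independent $\eta_b$. No Brauer class of $X$ distinguishes either of them from a fixed rational point. Placing them at two different places gives a point of the Brauer–Manin set that cannot be approximated.

**Definition 5** (Low $p$-divisible groups). We use contravariant Dieudonné theory over perfect fields [Dem72]. Thus étale groups have slope 0, and a group with Dieudonné module $M$ has dimension $\dim M/FM$.

A $p$-divisible group $\Gamma\neq0$ is *low* if all of its slopes lie in the open interval $(0,\frac12)$, and $VM\subset FM$.

Then $\nu:=F^{-1}V$ maps $M$ to itself and commutes with $F$ and $V$. It is topologically nilpotent, since a slope $\lambda$ of $F$ gives the slope $1-2\lambda>0$ of $\nu$. Both $\Gamma$ and its dual $\Gamma^\vee$ are connected.

**Assumption 6.** Let $k$ be a finite field of odd characteristic $p$, and $A$ an Abelian variety over $k$ such that
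$$A[p^\infty]\cong\Gamma^{p}\times(\Gamma^\vee)^{p^2-p}\times\Theta,\tag{6.1}$$
where $\Gamma$ is low and $\Theta$ is arbitrary.

**Theorem 7.** *Let $A$ satisfy Assumption 6, and set $X:=\operatorname{Kum}(A)$. Let $K\supset k$ be a global field, and $v\neq w$ any two places of $K$. Then there are open sets $U_v\subset X(K_v)$ and $U_w\subset X(K_w)$ such that*

1. *no point of $X(K)$ lies in both $U_v$ and $U_w$, but*
2. *there is an $(x_u)\in X(\mathbb A_K)^{\rm Br}$ with $x_v\in U_v$ and $x_w\in U_w$.*

So the failure persists after any finite extension of $K$, and after discarding finitely many places. Up to isogeny and powers, Assumption 6 is a condition on the Newton polygon; see (14). This gives the following.

**Corollary 8.** *Let $B$ be an Abelian variety over a finite field $k$ of odd characteristic $p$, having a slope other than $0,\frac12,1$. Then $B$ is isogenous to an Abelian variety $B'$ with the following property. For every $n\geq p^2-p$ and every global field $K\supset k$, the $K$-points of $\operatorname{Kum}(B'^n)$ are not dense in its Brauer–Manin set.*

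**Comment 9.** The examples have dimension at least $3p(p-1)$, so we do not get surfaces. The proof uses that $\alpha$ has a positive-dimensional family of endomorphisms, and it says nothing about number fields.

On the other hand, Kummer varieties are geometrically simply connected, so the étale Brauer–Manin obstruction does not explain our examples either; see (28).

**Question 10.** Let $K$ be a global function field of odd characteristic. Is $X(K)$ dense in $X(\mathbb A_K)^{\rm Br}$ when

1. $X$ is a K3 surface?
2. $X=\operatorname{Kum}(A)$ with $A$ ordinary?
3. $X=\operatorname{Kum}(A)$ with $A$ supersingular?

**11** (Previous work). Over number fields, the known results on Kummer varieties are mostly positive. Assuming the finiteness of Tate–Shafarevich groups, [HS16] proves the Hasse principle for several families of twisted Kummer varieties. Their Brauer groups and Brauer–Manin sets are studied in [SZ17, CV18], and their zero-cycles in [BN21].

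Over global function fields, the étale Brauer–Manin obstruction is known to be insufficient for some threefolds fibered over curves [Poo10]. A simply connected example, based on an orbifold Mordell theorem, is in [KPS22].

The closest earlier result is [Val26]. It shows that the rational points of a constant supersingular K3 surface of Artin invariant 1 in characteristic 2 are Zariski dense, but not dense in the Brauer–Manin set. The idea of looking for such a failure on a constant variety with a large $p$-primary Brauer group comes from there. Theorem 3 reaches the same conclusion in all the remaining characteristics, at the cost of raising the dimension.

Brauer classes on products are described by pairings of torsion subgroups in [SZ14], and their $p$-primary parts in [DAd24, Sko24]. Lemma 22 is a special case of [Sko24]. Positive-dimensional families of homomorphisms of truncated $p$-divisible groups are studied in [GV13]; we need only the elementary Lemma 18.

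## 1. Examples

We first check that the varieties in Theorem 3 and Corollary 8 satisfy Assumption 6.

**Example 12.** Set $N:=p^2+p+1$. Let $D$ be the smooth, projective curve $y^2=x^N-1$ over $\mathbb F_p$, with Jacobian $J$. Over $\mathbb F_{p^3}$ the group $\mu_N$ acts on $D$ by scaling $x$. We identify its characters with $\mathbb Z/N$.

The forms $x^{a-1}dx/y$ for $1\leq a\leq (N-1)/2$ are a basis of $H^0(D,\Omega_D)$, and the $a$th one has character $a$. The opposite characters occur in $H^1(D,\mathcal O_D)$. So every nonzero character occurs exactly once in $H^1_{\rm dR}(D)$.

The primitive idempotents of $\mathbb Z_p[\mu_N]$ correspond to the orbits of multiplication by $p$ on $\mathbb Z/N$. They are fixed by $\zeta\mapsto\zeta^p$, hence they decompose $J[p^\infty]$ over $\mathbb F_p$. Let $\Gamma$ be the factor belonging to the orbit
$$\{-1,-p,-p^2\}=\{p^2+p,\ p^2+1,\ p+1\}.$$
It has height 3. Its dimension is 1, since only $p+1$ lies in the range $[1,(N-1)/2]$.

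The Tate module of the étale part of $\Gamma$ is a module over the Witt ring $W(\mathbb F_{p^3})$, and has $\mathbb Z_p$-rank $<3$. So it is zero, and $\Gamma$ is a 1-dimensional formal group of height 3. For such a group $pM=F^3M$. Thus $VM=F^2M$ and the only slope is $\frac13$, so $\Gamma$ is low.

The principal polarization identifies the factor belonging to $\{1,p,p^2\}$ with $\Gamma^\vee$. Therefore $\Gamma\times\Gamma^\vee$ is a direct factor of $J[p^\infty]$. Since $p\leq p^2-p$, the variety $J^{p^2-p}$ satisfies Assumption 6.

**Example 13.** With $J$ as in (12), the $K$-points of $\operatorname{Kum}(J^n)$ are Zariski dense, for every $n\geq1$ and every global field $K$ of characteristic $p$.

Embed $D$ into $J$ using its point at infinity. Pick a nonconstant $t\in K$, and set
$$L:=K\bigl(\sqrt{t^N-1}\bigr),\qquad P:=\bigl(t,\sqrt{t^N-1}\bigr)\in D(L)\subset J(L).$$
If $L\neq K$, then the conjugate of $P$ is $-P$.

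Let $J_0$ be the identity component of the closure of $\mathbb ZP$ in $J_{\bar L}$. Like every Abelian subvariety of $J_{\bar L}$, it is defined over $\bar{\mathbb F}_p$. Choose $m\geq1$ such that $mP\in J_0$. Since $P$ is a generic point of $D$ over $\bar{\mathbb F}_p$, we get that $mD\subset J_0$. The curve $D$ generates $J$, so $J_0=J$.

Thus $(\mathbb ZP)^n$ is Zariski dense in $J^n_L$. Its points outside the 2-torsion give $K$-points of $\operatorname{Kum}(J^n)$.

**Example 14.** Let $B$ be as in Corollary 8. Write its isocrystal as $I_-\oplus I_+\oplus I_0$, where $I_-$ collects the slopes in $(0,\frac12)$ and $I_+$ those in $(\frac12,1)$. A polarization identifies $I_+$ with the dual of $I_-$, so both are nonzero.

Choose a lattice $M_0\subset I_-$ that is stable under $F$ and $V$. Since $\nu=F^{-1}V$ is topologically nilpotent on $I_-$, the sum $M:=\sum_{i\geq0}\nu^iM_0$ is again a lattice. It is stable under $F$, $V$ and $\nu$, so it defines a low group $\Gamma$.

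Take the direct sum of $M$, its dual in $I_+$, and any Dieudonné lattice in $I_0$. This is the Dieudonné module of an Abelian variety $B'$ isogenous to $B$. Then $B'^n$ satisfies Assumption 6 for $n\geq p^2-p$.

For instance, by Honda–Tate theory [Tat71], the polynomial $T^6+pT^3+p^3$ gives an Abelian threefold over $\mathbb F_p$ with slopes $\frac13,\frac23$. This yields examples of dimension $3p(p-1)$.

## 2. Local duality

All cohomology is flat cohomology, and all group schemes are commutative. By a local field we mean a completion $E$ of a global field containing $k$. Its ring of integers is $O$, with maximal ideal $\mathfrak m$.

**15** (Standard facts). Let $G$ be a finite group scheme over $k$. For (15.1–3) see [Sha64] and [Mil06, III.6–7].

(15.1) The map $H^1(O,G)\to H^1(E,G)$ is injective; classes in its image are called *integral*. Also $H^2(O,G)=0$. Thus a surjection of finite group schemes induces a surjection on $H^1(O,-)$.

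(15.2) The cup product pairing
$$\langle\ ,\ \rangle:H^1(E,G)\times H^1(E,G^D)\to\operatorname{Br}(E)=\mathbb Q/\mathbb Z$$
makes these two locally compact groups Pontryagin duals of each other.

(15.3) The subgroups $H^1(O,G)$ and $H^1(O,G^D)$ are each other's annihilators.

(15.4) A Brauer class on an $E$-variety $Y$ defines a locally constant function on $Y(E)$ [Poo17, 8.2.9].

**16** (The vector space structures). Set $q:=p^2$, so $\alpha$ is the kernel of $x\mapsto x^q$ on $\mathbb G_a$. For a local or global field $E$ put
$$\mathbf H(E):=H^1(E,\alpha)=E/E^q.$$
Multiplication by $\tau\in E$ is an endomorphism of $\alpha_E$. This makes $\mathbf H(E)$ an $E$-vector space, with $\tau\cdot[f]=[\tau^qf]$. For any $t\in E\setminus E^p$, the classes $[t],\dots,[t^{q-1}]$ form a basis.

If $L$ is global and $t\in L\setminus L^p$, then $t$ is not a $p$th power in any completion $L_u$. Hence
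$$\mathbf H(L)\otimes_LL_u\cong\mathbf H(L_u)\quad\text{for every place }u.\tag{16.1}$$

Now let $E$ be local, and put $\mathbf H^*(E):=H^1(E,\alpha^D)$. Using (15.2), let $E$ act on it by transposition. A choice of a nontrivial additive character of $E$ identifies $\mathbf H^*(E)$ with the linear dual of $\mathbf H(E)$, as topological vector spaces. This has two consequences.

(16.2) The annihilator of an $m$-dimensional subspace of $\mathbf H(E)$ is a subspace of dimension $q-1-m$.

(16.3) The integral classes in $\mathbf H(E)$ form the lattice $O/O^q$. By (15.3), those in $\mathbf H^*(E)$ also form a lattice.

Each of $\alpha$ and $\alpha^D$ has a unique quotient of order $p$, and it is isomorphic to $\alpha_p$. We denote the induced map on $H^1$ by $c\mapsto\bar c$. For $\alpha$ it is the projection $E/E^q\to E/E^p$.

*Claim 16.4.* The classes $c\in\mathbf H^*(E)$ with $\bar c=0$ form a subspace of dimension $p^2-p$. It has a basis of integral classes.

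Proof. The quotient of order $p$ of $\alpha^D$ is dual to the subgroup $\alpha_p\subset\alpha$. By (15.2), $\bar c=0$ iff $c$ annihilates the image of $H^1(E,\alpha_p)$ in $\mathbf H(E)$. This image is the subspace $E^p/E^q$, which has dimension $p-1$. Now use (16.2–3). ∎

**Lemma 17.** *Let $Y$ be a $k$-variety, $\xi\in H^1(Y,\alpha)$ and $\eta\in H^1(Y,\alpha^D)$. For a local field $E$, the evaluation maps $Y(E)\to\mathbf H(E)$ and $Y(E)\to\mathbf H^*(E)$ are continuous.*

Proof. On an affine open set, $\xi$ is represented by a regular function $f$, and $\xi(P)=[f(P)]$. This settles the first map.

The function $(f,P)\mapsto\langle[f],\eta(P)\rangle$ on $E\times Y(E)$ is the evaluation of a Brauer class on $\mathbb A^1\times Y$. It is locally constant by (15.4). So the restriction of the character $\eta(P)$ to any compact subset of $\mathbf H(E)$ is locally constant in $P$. This gives continuity for the topology of the Pontryagin dual. ∎

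## 3. Quotients of $p$-divisible groups

Fix $A$ as in Assumption 6, and let $M$ be the Dieudonné module of $\Gamma$. The letter $\Delta$ stands for either $\Gamma$ or $\Gamma^\vee$.

Let $T(\Delta)$ be the largest quotient of $\Delta[p]$ that is killed by both $F$ and $V$. Through $p^{m-1}:\Delta[p^m]\to\Delta[p]$, it is also the largest such quotient of $\Delta[p^m]$.

The next lemma is the reason for using low groups.

**Lemma 18.** *Over any field containing $k$, every bilinear map $\Delta[p^m]\times\Delta[p^m]\to\mathbb G_m$ factors through $T(\Delta)\times T(\Delta)$.*

Proof. We may assume that the field is algebraically closed. A bilinear map is the same as a homomorphism $\Delta[p^m]\to\Delta^\vee[p^m]$. This gives a map $\phi$ between $M/p^m$ and $M^\vee/p^m$, in one direction or the other, that commutes with $F$ and $V$.

On $M$ we have $V=F\nu=\nu F$. Dually, on $M^\vee$ we have $F=V\nu'=\nu'V$. Both $\nu$ and $\nu'$ are nilpotent modulo $p^m$.

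If $\phi:M/p^m\to M^\vee/p^m$, then
$$\phi F=F\phi=\nu'V\phi=\nu'\phi V=\nu'(\phi F)\nu.$$
Iterating shows that $\phi F=0$, and then $\phi V=\phi F\nu=0$.

If $\phi:M^\vee/p^m\to M/p^m$, then similarly $\phi V=\nu(\phi V)\nu'$. So $\phi V=0$, and then $\phi F=\phi V\nu'=0$.

In both cases the image of the homomorphism is killed by $F$ and $V$. Thus the bilinear map factors through $T(\Delta)$ in the first variable. The same argument applies to the second variable. ∎

**19** (Quotients of order $p^2$). Let $d$ be the dimension of $\Gamma$ and $h$ its height. The $k[F]$-module $M/VM$ has length $h-d$, and $F$ is nilpotent on it. Since $VM\subset FM$, its minimal number of generators is $\dim M/FM=d$. Therefore
$$M/VM\cong\textstyle\bigoplus_{i=1}^dk[F]/(F^{j_i}),\quad\text{where}\quad\sum j_i=h-d.$$
All slopes are $<\frac12$, so $h-d>d$. We may thus assume that $j_1\geq2$.

(19.1) Let $Q(\Gamma)$ be the largest quotient of $\Gamma[p]$ that is killed by $V$. Its Dieudonné module is $FM/pM$, which is semilinearly isomorphic to $M/VM$. So $Q(\Gamma)\cong\prod_i\alpha_{p^{j_i}}$.

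(19.2) Let $Q(\Gamma^\vee)$ be the largest quotient of $\Gamma^\vee[p]$ that is killed by $F$. It is dual to the kernel of $V$ on $\Gamma[p]$, whose Dieudonné module is $M/VM$. So $Q(\Gamma^\vee)\cong\prod_i\alpha_{p^{j_i}}^D$.

In both cases, each factor $Q_i$ has a unique quotient of each order. The group $T(\Delta)\cong\alpha_p^d$ is the product of the quotients of order $p$ of the $Q_i$.

Projecting to the quotient of order $p^2$ of $Q_1$ gives surjections
$$\rho:\Gamma[p]\to\alpha\quad\text{and}\quad\rho:\Gamma^\vee[p]\to\alpha^D.\tag{19.3}$$
The quotient of order $p$ of the target of $\rho$ is the first factor of $T(\Delta)$.

**Definition 20** (The classes $\xi_a$ and $\eta_b$). Multiplication by $n$ makes $A$ an $A[n]$-torsor over itself. For every $k$-algebra $S$, this gives a homomorphism
$$\delta_n:A(S)\to H^1(S,A[n]).$$
Compose $\delta_p$ with the projection to the $a$th copy of $\Gamma[p]$ in (6.1), and then with $\rho$. Do the same with the $b$th copy of $\Gamma^\vee[p]$. We get homomorphisms
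$$\xi_a:A(S)\to H^1(S,\alpha)\quad(1\leq a\leq p),\qquad\eta_b:A(S)\to H^1(S,\alpha^D)\quad(1\leq b\leq p^2-p).$$
For a local field we have $A(E)=A(O)$, so all their values on $A(E)$ are integral.

The decomposition (6.1) also decomposes the formal group $\hat A$. So each factor $\Delta$ gives a subgroup $\Delta(\mathfrak m)\subset\hat A(\mathfrak m)\subset A(O)$. The map $\delta_{p^m}$ sends $\Delta(\mathfrak m)$ into the summand $H^1(O,\Delta[p^m])$.

**Lemma 21.** *Let $\Delta$ be one of the factors $\Gamma$ or $\Gamma^\vee$ in (6.1), and let $c$ be an integral class in $\mathbf H(E)$ or in $\mathbf H^*(E)$, respectively. Then there is a $P\in\Delta(\mathfrak m)$ such that*

1. *$\rho_*\delta_p(P)=c$, and*
2. *the image of $\delta_p(P)$ in $H^1(O,T(\Delta))=H^1(O,\alpha_p)^d$ is $(\bar c,0,\dots,0)$.*

Proof. Using (15.1), lift $c$ to $H^1(O,Q_1)$. Extend it by zero to $H^1(O,Q(\Delta))$, and lift again to a class $c'\in H^1(O,\Delta[p])$. It remains to write $c'=\delta_p(P)$ with $P\in\Delta(\mathfrak m)$.

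We have $H^1(O,A)=0$ by Lang's theorem and Hensel's lemma. So $c'=\delta_p(P)$ for some $P\in A(O)$.

The residue field is perfect and $\Delta[p]$ is infinitesimal, so $c'$ is trivial over the residue field. Thus the reduction of $P$ is divisible by $p$. After subtracting an element of $pA(O)$, we may assume that $P\in\hat A(\mathfrak m)$. Finally, replace $P$ by its component in $\Delta(\mathfrak m)$. ∎

## 4. Brauer classes

**Lemma 22.** *Let $A$ be an Abelian variety over a field $E$, and $\beta\in\operatorname{Br}(A)[n]$ a class with $\beta(0)=0$. Then there is a bilinear map $e:A[n]\times A[n]\to\mu_n$ over $E$ such that*
$$\beta(P+P')-\beta(P)-\beta(P')=e_*\bigl(\delta_nP\cup\delta_nP'\bigr)\quad\text{for all }P,P'\in A(E).$$

Proof. Lift $\beta$ to $\tilde\beta\in H^2(A,\mu_n)$. Then $\tilde\beta(0)=0$, since $H^2(E,\mu_n)\subset\operatorname{Br}(E)$. The class
$$\gamma:=(\mathrm{pr}_1+\mathrm{pr}_2)^*\tilde\beta-\mathrm{pr}_1^*\tilde\beta-\mathrm{pr}_2^*\tilde\beta\in H^2(A\times A,\mu_n)$$
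vanishes on $A\times0$ and on $0\times A$.

Let $f:A\to\operatorname{Spec}E$ be the structure map, and view $\mathrm{pr}_2$ as its base change. By [BO21, Cor. 1.4], the flat sheaf $R^2f_*\mu_n$ is represented by an affine group scheme of finite type over $E$. So the image of $\gamma$ in $H^0(A,R^2\mathrm{pr}_{2*}\mu_n)$ is a morphism from $A$ to an affine scheme. It is constant and vanishes at $0$, hence it is zero. Thus $\gamma$ comes from $H^2(A,\tau_{\leq1}R\,\mathrm{pr}_{2*}\mu_n)$.

Let $\mathcal T\in H^1(A,A[n])$ be the class of multiplication by $n$. Pull-back and cup product with $\mathcal T$, using the Weil pairing, define a map
$$\mu_n\oplus A^\vee[n][-1]\to\tau_{\leq1}Rf_*\mu_n.$$
It is an isomorphism, because $R^1f_*\mu_n=A^\vee[n]$. Therefore
$$\gamma=\mathrm{pr}_2^*\gamma_0+\mathrm{pr}_1^*\mathcal T\cup\mathrm{pr}_2^*\theta$$
for some $\gamma_0\in H^2(A,\mu_n)$ and $\theta\in H^1(A,A^\vee[n])$. Restriction to $0\times A$ gives $\gamma_0=0$, and restriction to $A\times0$ gives $\theta(0)=0$.

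For a finite group scheme $G$, the classes in $H^1(A,G)$ that vanish at $0$ correspond to homomorphisms $G^D\to\operatorname{Pic}_{A/E}$ [Mil80, III.4]. If $n$ kills $G$, these have image in $A^\vee[n]$, so every such class is a push-out of $\mathcal T$. Hence $\theta=\phi_*\mathcal T$ for some $\phi:A[n]\to A^\vee[n]$. We take $e(x,y)$ to be the Weil pairing of $x$ and $\phi(y)$. ∎

We return to our fixed $A$, and a local field $E$.

**Proposition 23.** *Let $\Delta_1,\dots,\Delta_r$ be distinct factors in (6.1), either all isomorphic to $\Gamma$ or all isomorphic to $\Gamma^\vee$. Let $P_i\in\Delta_i(\mathfrak m)$ be given by Lemma 21 for integral classes $c_i$, and set $P:=\sum P_i$. Assume that $\bar c_i=0$ for $i\geq2$.*

*Then $\beta(P)=\beta(0)$ for every $\beta\in\operatorname{Br}(A_E)$ that is invariant under $-1$.*

Proof. We may assume that $\beta(0)=0$. Choose $n=p^mn'$ that kills $\beta$, with $m\geq1$ and $p\nmid n'$. Let $b(\ ,\ )$ be the biadditive function on $A(E)$ given by Lemma 22.

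Identify $A[n]$ with $A[p^m]\times A[n']$ so that $\delta_n=(\delta_{p^m},\delta_{n'})$. The group $\hat A(\mathfrak m)$ is a $\mathbb Z_p$-module, so $\delta_{n'}$ vanishes on it. In particular, $b$ is killed by $p^m$ on $\hat A(\mathfrak m)\times\hat A(\mathfrak m)$.

*Claim 23.1.* $b(P,P)=0$.

The value $b(P_i,P_j)$ is computed by the restriction of $e$ to $\Delta_i[p^m]\times\Delta_j[p^m]$. By Lemma 18, this restriction factors through $T(\Delta_i)\times T(\Delta_j)$. By (21.2), all the terms vanish, except possibly $b(P_1,P_1)$. The latter is $\bar c_1\cup\bar c_1$, taken with respect to some bilinear map $\alpha_p\times\alpha_p\to\mathbb G_m$.

Every such map has the form
$$(x,y)\mapsto\textstyle\sum_{i<p}(\tau xy)^i/i!\quad\text{for some }\tau\in E,$$
so it is symmetric. By graded commutativity, $\bar c_1\cup\bar c_1$ is killed by 2. It is also killed by $p$, hence it is zero. This proves the claim.

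Now write $P=2P'$ with $P'\in\hat A(\mathfrak m)$. Then $4b(P',P')=0$, so $b(P',P')=0$ since $p$ is odd. The invariance of $\beta$ gives that
$$0=b(P',-P')=\beta(0)-\beta(P')-\beta(-P')=-2\beta(P').$$
Therefore $\beta(P)=2\beta(P')+b(P',P')=0$. ∎

## 5. Main theorem

Let $A,X,K,v,w$ be as in Theorem 7, and let $C$ be the smooth, projective curve with function field $K$.

**Definition 24** (The open sets). Let $R\subset K$ be the ring of functions that are regular away from $w$. The group $K_w/(O_w+R)=H^1(C,\mathcal O_C)$ is finite. Choose a finite set $\Sigma\subset K_w$ such that
$$K_w=O_w+R+\Sigma.\tag{24.1}$$

(24.2) Let $\Omega_v\subset A(K_v)$ consist of those $P$ for which $\xi_1(P),\dots,\xi_p(P)$ are linearly independent.

(24.3) Let $\Omega_w\subset A(K_w)$ consist of those $P$ for which $\eta_1(P),\dots,\eta_{p^2-p}(P)$ are linearly independent, and
$$\langle\tau\xi_a(P),\eta_b(P)\rangle=0\quad\text{for all }a,b\text{ and all }\tau\in\Sigma.$$

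Both sets are open, by Lemma 17 and (15.4), and both are invariant under $-1$. They are disjoint from $A[2]$, since $\delta_p$ kills the 2-torsion.

Let $U_v\subset X(K_v)$ and $U_w\subset X(K_w)$ be their images. These are open, because $A\setminus A[2]\to X$ is étale.

**Proposition 25.** *No point of $X(K)$ lies in both $U_v$ and $U_w$.*

Proof. Assume that there is such a point. Write it as $\bar P$ with $P\in A(L)$, as in Definition 1. Its fiber in $A$ has points over $K_v$ and $K_w$, so $v$ and $w$ split completely in $L$. Choose places $v',w'$ of $L$ above them. Then $L_{v'}=K_v$ and $L_{w'}=K_w$, and the images of $P$ lie in $\Omega_v$ and $\Omega_w$.

By (24.2), the classes $\xi_a(P)\in\mathbf H(L)$ are linearly independent over $L$. By (16.1) they stay independent at $w'$, so they span a subspace $Z\subset\mathbf H(K_w)$ of dimension $p$.

*Claim 25.1.* At $w'$, the classes $\eta_b(P)$ annihilate $Z$.

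Fix $a,b$, and consider the additive function
$$\ell(\tau):=\langle\tau\xi_a(P),\eta_b(P)\rangle_{w'}\quad\text{on }K_w.$$
It vanishes on $O_w$ by (15.3), and on $\Sigma$ by (24.3). By (24.1), it remains to treat $\tau\in R$. For such $\tau$ we have the global class
$$\gamma:=\tau\xi_a(P)\cup\eta_b(P)\in\operatorname{Br}(L)[p].$$
At a place of $L$ that is not above $w$, both factors are integral, so the local invariant of $\gamma$ is zero.

If $L=K$, then the reciprocity law gives that $\ell(\tau)=0$.

If $L\neq K$, then conjugation sends $P$ to $-P$ and fixes $\tau$. It changes the sign of both factors, so it fixes $\gamma$. Thus the two places above $w$ have the same invariant, and reciprocity gives that $2\ell(\tau)=0$. Since $p$ is odd, again $\ell(\tau)=0$. This proves the claim.

By (16.2), the annihilator of $Z$ has dimension $p^2-1-p$. However, by (24.3) and (25.1), it contains $p^2-p$ linearly independent vectors. This is a contradiction. ∎

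**Proposition 26.** *There is an $(x_u)\in X(\mathbb A_K)^{\rm Br}$ with $x_v\in U_v$ and $x_w\in U_w$.*

Proof. Let $t$ be a uniformizer of $K_v$, and set
$$c_1:=[t]\quad\text{and}\quad c_a:=[t^{(a-1)p}]\quad\text{for }2\leq a\leq p.$$
These classes in $\mathbf H(K_v)$ are integral and linearly independent, and $\bar c_a=0$ for $a\geq2$. Apply Lemma 21 to $c_a$ and the $a$th copy of $\Gamma$. Let $P_v$ be the sum of the resulting points. Then $\xi_a(P_v)=c_a$, so $P_v\in\Omega_v$.

By (16.4), there are linearly independent, integral classes $c'_1,\dots,c'_{p^2-p}\in\mathbf H^*(K_w)$ such that $\bar c'_b=0$ for every $b$. Apply Lemma 21 to $c'_b$ and the $b$th copy of $\Gamma^\vee$. Let $P_w$ be the sum of the resulting points. Then $\eta_b(P_w)=c'_b$ and $\xi_a(P_w)=0$ for all $a,b$, so $P_w\in\Omega_w$.

The exceptional divisor of $\tilde A$ over $0$ is a projective space over $k$. Let $o\in X(k)$ be the image of one of its $k$-points. Set
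$$x_v:=\bar P_v,\qquad x_w:=\bar P_w,\qquad x_u:=o\quad\text{for }u\neq v,w.$$

Take any $\beta\in\operatorname{Br}(X_K)$. The Brauer group of a regular scheme is unchanged by removing a closed subset of codimension $\geq2$ [Čes19]. So the pull-back of $\beta$ to $\tilde A_K$ comes from a unique class $\beta_A\in\operatorname{Br}(A_K)$. This class is invariant under $-1$, and $\beta_A(0)=\beta(o)$.

Proposition 23 applies to both $P_v$ and $P_w$. Thus $\beta(x_u)=\beta(o)$ in $\operatorname{Br}(K_u)$ for every place $u$. Since $o$ is a $K$-point, the local invariants add up to $0$. ∎

**27** (End of the proofs). Propositions 25 and 26 are the two assertions of Theorem 7. Together with Example 14, they give Corollary 8. Together with Example 12, they give (3.2). Finally, (3.1) is Example 13. ∎

## 6. Étale covers

The Brauer–Manin obstruction can be refined by applying it to finite étale covers [Poo10]. This gives nothing new for Kummer varieties, as the following standard argument shows.

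**28** (Simple connectedness). Let $A$ be an Abelian variety of dimension $g\geq2$ over an algebraically closed field of odd characteristic. Let $Y\to\operatorname{Kum}(A)$ be a connected, finite étale cover of degree $m$.

The double cover $\tilde A\to\operatorname{Kum}(A)$ is ramified, so the pull-back of $Y$ to $\tilde A$ is connected. Since $\pi_1(\tilde A)=\pi_1(A)$, it comes from an étale isogeny $A'\to A$ of degree $m$.

The involution of $A$ lifts to $A'$, and the lift fixes all the $m\cdot2^{2g}$ points above $A[2]$. In particular it fixes the origin, so it is multiplication by $-1$ on $A'$. This has only $2^{2g}$ fixed points. Thus $m=1$.

Consequently, every finite étale torsor over the variety $X_K$ of Theorem 7 is pulled back from $K$. So its étale Brauer–Manin set equals $X(\mathbb A_K)^{\rm Br}$, and Theorems 3 and 7 hold for this set as well.

## References

[BN21] F. Balestrieri and R. Newton, *Arithmetic of rational points and zero-cycles on products of Kummer varieties and K3 surfaces*, Int. Math. Res. Not. (2021); arXiv:1805.12538.

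[BO21] D. Bragg and M. Olsson, *Representability of cohomology of finite flat abelian group schemes*, arXiv:2107.11492.

[Čes19] K. Česnavičius, *Purity for the Brauer group*, Duke Math. J. 168 (2019).

[CV18] B. Creutz and B. Viray, *Degree and the Brauer–Manin obstruction*, with an appendix by A. N. Skorobogatov, Algebra Number Theory 12 (2018).

[DAd24] M. D'Addezio, *Boundedness of the $p$-primary torsion of the Brauer group of an abelian variety*, Compos. Math. 160 (2024).

[Dem72] M. Demazure, *Lectures on $p$-divisible groups*, Lecture Notes in Math. 302, Springer, 1972.

[GV13] O. Gabber and A. Vasiu, *Dimensions of group schemes of automorphisms of truncated Barsotti–Tate groups*, Int. Math. Res. Not. (2013).

[HS16] Y. Harpaz and A. N. Skorobogatov, *Hasse principle for Kummer varieties*, Algebra Number Theory 10 (2016).

[KPS22] S. Kebekus, J. V. Pereira and A. Smeets, *Failure of the Brauer–Manin principle for a simply connected fourfold over a global function field, via orbifold Mordell*, Duke Math. J. 171 (2022).

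[Mil80] J. S. Milne, *Étale cohomology*, Princeton Univ. Press, 1980.

[Mil06] J. S. Milne, *Arithmetic duality theorems*, 2nd ed., BookSurge, 2006.

[Poo10] B. Poonen, *Insufficiency of the Brauer–Manin obstruction applied to étale covers*, Ann. of Math. 171 (2010).

[Poo17] B. Poonen, *Rational points on varieties*, Grad. Stud. Math. 186, Amer. Math. Soc., 2017.

[Sha64] S. S. Shatz, *Cohomology of artinian group schemes over local fields*, Ann. of Math. 79 (1964).

[Sko09] A. N. Skorobogatov, *Diagonal quartic surfaces*, Oberwolfach Report 33 (2009).

[Sko24] A. N. Skorobogatov, *Boundedness of the $p$-primary torsion of the Brauer group of products of varieties*, arXiv preprint, 2024.

[SZ14] A. N. Skorobogatov and Yu. G. Zarhin, *The Brauer group and the Brauer–Manin set of products of varieties*, J. Eur. Math. Soc. 16 (2014).

[SZ17] A. N. Skorobogatov and Yu. G. Zarhin, *Kummer varieties and their Brauer groups*, Pure Appl. Math. Q. 13 (2017).

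[Tat71] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini (d'après T. Honda)*, Séminaire Bourbaki, Exp. 352, Lecture Notes in Math. 179, Springer, 1971.

[Val26] D. Valloni, *The Brauer–Manin obstruction to weak approximation on a constant K3 surface*, arXiv:2611.33908.
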